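\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Oval}{\mathcal O}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Non-translation hyperovals in Knuth's binary semifield planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge5$ be odd. We prove that every hyperoval of $\PG(2,2^n)$ with a stabiliser of even order is inherited by Knuth's binary symplectic semifield plane of order $2^n$, and we solve the equivalence problem for the inherited hyperovals. The Payne and Subiaco hyperovals thus give two infinite families of hyperovals in proper semifield planes which are not translation hyperovals. In the other two Knuth planes, every hyperoval in the corresponding position is shown to be a translation hyperoval.
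\end{abstract}
\maketitle

\section{Introduction}
A finite \emph{presemifield} $\bbS$ is a finite abelian group with a biadditive multiplication which has no zero divisors. It is a \emph{semifield} if the multiplication has an identity. Every presemifield coordinatises a projective plane $\Pi(\bbS)$, and we call this semifield plane \emph{proper} when it is not desarguesian. Background on these planes can be found in \cite{HP}.

Let $n\ge 5$ be odd, let $q=2^n$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. Knuth \cite{Knuth} found a commutative presemifield $\K_n$ on $\F_q$, with multiplication
\[x*m:=xm+\Tr(x)m^2+\Tr(m)x^2 .\]
Transposing and dualising it gives two more presemifields. One is the symplectic presemifield $\K_n^{td}$, with multiplication
\[x\circ m:=xm+\Tr(x)\sqrt m+\Tr(x^2m),\]
and the other is its opposite $\K_n^t$, with multiplication $x\diamond m:=m\circ x$; see \cite{DTZ,Kantor}. All three planes are proper.

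An \emph{oval} in a plane of order $q$ is a set of $q+1$ points with no three on a line, and a \emph{hyperoval} is such a set of $q+2$ points. Equivalently, a hyperoval is a nonempty set which meets every line in $0$ or $2$ points. As $q$ is even, each oval lies in a unique hyperoval. Two point sets are \emph{equivalent} if a collineation maps one onto the other. A hyperoval of a semifield plane is a \emph{translation hyperoval} if it has $q$ affine points and they form a coset of an additive subgroup.

Desarguesian planes contain several infinite families of hyperovals besides the translation ones, among them the Payne \cite{Payne} and Subiaco \cite{CPPR} families. Less is known in other planes. The usual approach, promoted by Korchm\'aros \cite{Korch}, is to look for \emph{inherited} arcs, that is, arcs of $\PG(2,q)$ which remain arcs when the lines are altered. It has mostly been applied to conics and translation ovals in Hall and Andr\'e planes; see \cite{BHJ,BKNS,Denniston}. The hyperovals in the known planes of order $16$ were determined by computer in \cite{PRS}.

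For semifield planes, Jha and Wene \cite{JW} showed that each commutative semifield of even order gives a translation hyperoval. Durante, Trombetti and Zhou \cite{DTZ} constructed further translation hyperovals in the three Knuth planes and listed all of them for $n=5$. Allen and Sheekey \cite{AS} found a semifield plane of order $64$ without translation hyperovals. To our knowledge, all infinite families of hyperovals found so far in proper semifield planes consist of translation hyperovals.

In this paper, we show that $\Pi(\K_n^{td})$ inherits \emph{every} hyperoval of $\PG(2,q)$ which is fixed by an involution, and that inequivalent hyperovals remain inequivalent. This gives non-translation hyperovals in $\Pi(\K_n^{td})$ for all odd $n\ge5$. It also shows that a classification of the hyperovals of this plane would contain one of the desarguesian hyperovals with a stabiliser of even order.

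The reason is that the two planes coincide on one half of their affine points, once an elation is factored out, and that a hyperoval fixed by this elation can always be placed in that half. The idea of comparing planes through their quotients by an involution appears in the work of Moorhouse \cite{Moorhouse} on semibiplanes.

We use the coordinates of \cite{DTZ}. All our planes have the same points, namely the affine points $(x,y)\in\F_q^2$ and the points $(m)$, $m\in\F_q\cup\{\infty\}$, of the line $l_\infty$. They also share the vertical lines $x=a$, which pass through $(\infty)$. The other lines are
\[l_{m,b}:=\{(x,x\star m+b):x\in\F_q\}\cup\{(m)\},\qquad m,b\in\F_q,\]
where $\star$ is the multiplication of the field or presemifield in question. We put
\[E:=\{x\in\F_q:\Tr(x)=0\},\qquad \tau:(x,y)\mapsto(x,y+1).\]
Thus $1\notin E$, and in each plane $\tau$ is an elation with centre $(\infty)$ and axis $l_\infty$.

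In Section \ref{se:des} we find a normal form for desarguesian hyperovals with an involution. Section \ref{se:sym} contains the inheritance theorem, the solution of the equivalence problem, the two new families and a partial converse. In Section \ref{se:other} we prove that hyperovals in this normal form in $\Pi(\K_n)$ and $\Pi(\K_n^t)$ are translation hyperovals.

\section{Hyperovals with an involution in $\PG(2,q)$}\label{se:des}
For $x\in\F_q$, $i\in\Z_n$ and $A\subseteq\Z_n$, we write
\[x_i:=x^{2^i},\qquad x^A:=\prod_{i\in A}x_i,\qquad \bar A:=\Z_n\setminus A .\]
Every function $\F_q\to\F_q$ has a unique expression $\sum_A c_Ax^A$. Its \emph{algebraic degree} is the largest $|A|$ with $c_A\ne0$. Since $x_i^2=x_{i+1}$, a product of $k$ of the $x_i$ with a repeated index has algebraic degree less than $k$. The algebraic degree of a function on an affine $\F_2$-subspace of $\F_q$ is the least algebraic degree of an extension to $\F_q$. We need the duality of Reed--Muller codes, in the following form; see \cite[Chapter 13]{MS}.

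\begin{lemma}\label{lm:RM}
Let $S$ be an affine $\F_2$-subspace of $\F_q$ of dimension $k$, and let $1\le r\le k$. A function $f:S\to\F_q$ has algebraic degree less than $r$ if and only if $\sum_{x\in S}f(x)x^A=0$ whenever $|A|\le k-r$. In particular, a function of algebraic degree less than $k$ has sum zero on $S$.
\end{lemma}

Let us call a map from a finite set to $\F_q$ \emph{admissible} if it is a bijection or takes every value an even number of times. If $H$ is the affine part of a hyperoval in any of our planes, then $(x,y)\mapsto y+x\star m$ is admissible on $H$ for each $m\in\F_q$. Indeed, it is bijective if $(m)$ is on the hyperoval, and two-to-one otherwise. The next lemma is a variant of Glynn's condition \cite{Glynn}.

\begin{lemma}\label{lm:moments}
Let $H\subseteq\F_q^2$, and assume that $(x,y)\mapsto y+mx$ is admissible on $H$ for at least $q/2$ elements $m$. Then
\begin{equation}\label{eq:moments}
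\sum_{(x,y)\in H}x^Ay^B=0\quad\text{for all disjoint $A,B$ with $A\cup B\ne\Z_n$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $J=A\cup B$. Squaring the sum shifts $A$ and $B$ cyclically, so we may assume that $n-1\notin J$. Then
\[\sum_{(x,y)\in H}(y+mx)^J=\sum_{I\subseteq J}m^I\sum_{(x,y)\in H}x^Iy^{J\setminus I}\]
is a polynomial in $m$ of ordinary degree less than $q/2$. As $\sum_{b\in\F_q}b^J=0$, it vanishes whenever $y+mx$ is admissible. Hence all its coefficients are zero.
\end{proof}

Suppose that $\Oval$ is a hyperoval fixed by $\tau$, in any of our planes. An affine point $P\in\Oval$ is collinear with $\tau(P)$ and $(\infty)$, so $(\infty)\notin\Oval$. We denote by $S(\Oval)$ the set of first coordinates of the affine points of $\Oval$. Over each element of $S(\Oval)$ there is exactly one $\tau$-orbit of $\Oval$, and $|S(\Oval)|$ is $q/2$ or $q/2+1$.

\begin{lemma}\label{lm:hyperplane}
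Let $\Oval$ be a hyperoval fixed by $\tau$ whose affine part satisfies \eqref{eq:moments}. Then $S(\Oval)=\{x:\Tr(\lambda x)=\varepsilon\}$ for some $\lambda\in\F_q^*$ and $\varepsilon\in\F_2$.
\end{lemma}
\begin{proof}
Let $|A|\le n-2$, choose $i\notin A$, and take $B=\{i\}$ in \eqref{eq:moments}. Since $y_i+(y+1)_i=1$, we get $\sum_{x\in S(\Oval)}x^A=0$. By Lemma \ref{lm:RM}, the characteristic function of $S(\Oval)$ has algebraic degree at most $1$. It is not constant, so $S(\Oval)$ is an affine hyperplane.
\end{proof}

We say that a set of points is \emph{normal} if it is fixed by $\tau$ and all its affine points $(x,y)$ have $x\in E$. A normal hyperoval $\Oval$ has $S(\Oval)=E$, because $|S(\Oval)|\ge q/2$.

\begin{proposition}\label{prop:normal}
Let $\Oval$ be a hyperoval of $\PG(2,q)$ fixed by an involutory collineation $\iota$. Then there is a collineation $\psi$ of $\PG(2,q)$ such that $\psi\iota\psi^{-1}=\tau$ and $\psi(\Oval)$ is normal.
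\end{proposition}
\begin{proof}
As $n$ is odd, $\iota$ is linear, and so it is an elation. All nontrivial elations of $\PG(2,q)$ are conjugate, so we may assume that $\iota=\tau$. By Lemmas \ref{lm:moments} and \ref{lm:hyperplane}, $S(\Oval)=\{x:\Tr(\lambda x)=\varepsilon\}$. The map $(x,y)\mapsto(\lambda x+\varepsilon,y)$ commutes with $\tau$ and takes $\Oval$ to a normal set.
\end{proof}

For earlier results on elations which fix a hyperoval, we refer to \cite{PP}.

\section{Hyperovals in $\Pi(\K_n^{td})$}\label{se:sym}
We first show that $\PG(2,q)$ and $\Pi(\K_n^{td})$ have the same normal hyperovals.

\begin{theorem}\label{th:inherit}
A normal set is a hyperoval of $\Pi(\K_n^{td})$ if and only if it is a hyperoval of $\PG(2,q)$. Consequently, every hyperoval of $\PG(2,q)$ with a stabiliser of even order is equivalent in $\PG(2,q)$ to one which is also a hyperoval of $\Pi(\K_n^{td})$.
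\end{theorem}
\begin{proof}
Let $\Oval$ be normal. The lines through $(\infty)$ are the same in both planes. So it is enough to show that the two lines named $l_{m,b}$ meet $\Oval$ in the same number of points.

Both lines meet $l_\infty$ in $(m)$. If $x\notin E$, then $\Oval$ has no point with first coordinate $x$. If $x\in E$, then the points of the two lines with first coordinate $x$ are
\[(x,\ xm+b)\qquad\text{and}\qquad(x,\ xm+b+\Tr(x^2m)).\]
These points are equal or are interchanged by $\tau$. Hence one lies in $\Oval$ exactly when the other does. This proves the first statement, and the second follows from Proposition \ref{prop:normal}.
\end{proof}

To decide when two of these hyperovals are equivalent, we need the collineation group of $\Pi(\K_n^{td})$. It is generated by translations, shears and autotopisms \cite[Theorem 8.6]{HP}, and by \cite{Knuth} the autotopism group is cyclic of order $n$; see also \cite[Sections 2 and 3]{DTZ}. This gives the following description.

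\begin{lemma}\label{lm:group}
The collineations of $\Pi(\K_n^{td})$ are the maps
\[\varphi_{\sigma,c,u,v}:\ (x,y)\mapsto(x^\sigma+u,\ y^\sigma+x^\sigma\circ c+v),\quad (m)\mapsto(m^\sigma+c),\quad(\infty)\mapsto(\infty),\]
where $\sigma\in\mathrm{Aut}(\F_q)$ and $c,u,v\in\F_q$.
\end{lemma}

\begin{theorem}\label{th:equivalence}
Two normal hyperovals are equivalent in $\Pi(\K_n^{td})$ if and only if one is mapped onto the other by a collineation of $\PG(2,q)$ commuting with $\tau$. Hence there is a bijection between
\begin{itemize}
\item the equivalence classes of pairs $(\Oval,\iota)$, where $\Oval$ is a hyperoval of $\PG(2,q)$ and $\iota$ is an involutory collineation fixing it, and
\item the equivalence classes of hyperovals of $\Pi(\K_n^{td})$ with a normal member.
\end{itemize}
In particular, inequivalent hyperovals of $\PG(2,q)$ give inequivalent hyperovals of $\Pi(\K_n^{td})$.
\end{theorem}
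\begin{proof}
Consider the collineation
\[\psi_{\sigma,c,u,v}:\ (x,y)\mapsto(x^\sigma+u,\ y^\sigma+x^\sigma c+v)\]
of $\PG(2,q)$. It commutes with $\tau$ and agrees with $\varphi_{\sigma,c,u,v}$ on $l_\infty$. If $x\in E$, then the images of $(x,y)$ under these two maps are equal or are interchanged by $\tau$. Therefore
\begin{equation}\label{eq:same}
\varphi_{\sigma,c,u,v}(\Oval)=\psi_{\sigma,c,u,v}(\Oval)\quad\text{for every normal set }\Oval.
\end{equation}
With Lemma \ref{lm:group}, this proves one implication.

Conversely, a collineation of $\PG(2,q)$ which commutes with $\tau$ fixes $(\infty)$ and $l_\infty$, and has the form
\[(x,y)\mapsto(ax^\sigma+u,\ y^\sigma+x^\sigma c+v)\]
with $a\neq0$. If it maps a normal hyperoval to a normal hyperoval, then $aE+u=E$. So $aE=E$, which forces $a=1$. The collineation is thus $\psi_{\sigma,c,u,v}$, and we apply \eqref{eq:same} again. The bijection now follows from Proposition \ref{prop:normal} and Theorem \ref{th:inherit}.
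\end{proof}

\begin{remark}
For $\gcd(d,n)=1$, the set $\{(y^{2^d}+y,y):y\in\F_q\}\cup\{(0),(1)\}$ is a normal translation hyperoval of $\PG(2,q)$. So Theorem \ref{th:inherit} contains the infinite family found in \cite[Section 4]{DTZ}.
\end{remark}

Next we apply these results to hyperovals which are not translation hyperovals. Put
\[\mathcal D(f):=\{(1,t,f(t)):t\in\F_q\}\cup\{(0,1,0),(0,0,1)\}.\]
For odd $n$, this is a hyperoval of $\PG(2,q)$ when $f$ is one of
\[f_P(t)=t^{1/6}+t^{1/2}+t^{5/6},\qquad f_S(t)=\frac{t^4+t^3+t^2+t}{(t^2+t+1)^2}+t^{1/2}.\]
The first gives the Payne hyperoval \cite{Payne}, and the second the Subiaco hyperoval \cite{CPPR}.

\begin{theorem}\label{th:families}
For every odd $n\ge5$, the sets
\begin{align*}
\Oval_P&:=\Big\{(x,y):\Tr(x)=0,\ y^2+y=\frac{x^6}{(x+1)^4}\Big\}\cup\{(0),(1)\},\\
\Oval_S&:=\Big\{\Big(\sqrt{y^2+y}+\frac{y^2+y}{(y^2+y+1)^2},\ y\Big):y\in\F_q\Big\}\cup\{(0),(1)\}
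\end{align*}
are hyperovals of $\Pi(\K_n^{td})$, and neither is a translation hyperoval. For $n\ge7$ they are inequivalent. The stabiliser of $\Oval_P$ in the collineation group of $\Pi(\K_n^{td})$ has order $2n$.
\end{theorem}
\begin{proof}
For $t\ne1$ let
\[h(t):=\frac{t}{(t+1)^2}=\frac1{t+1}+\frac1{(t+1)^2}\in E .\]
With $w=y^2+y$, the affine parts of the two sets are given by
\begin{equation}\label{eq:two}
\Oval_P:\quad w=x^2+h(x)^2,\ x\in E;\qquad\qquad \Oval_S:\quad x=\sqrt w+h(w).
\end{equation}
Both sets are normal and have at most $q$ affine points.

In $\PG(2,q)$, take the affine coordinates $x=X_2/(X_0+X_1)$ and $y=X_0/(X_0+X_1)$. The points $(0,0,1)$, $(1,1,1)$, $(0,1,0)$, which lie in both $\mathcal D(f_P)$ and $\mathcal D(f_S)$, become $(0)$, $(1)$, $(0,0)$. For $t\ne1$, the point $(1,t,f(t))$ has $x=f(t)/(t+1)$ and $w=h(t)$.

When $f=f_P$, write $t=s^6$. Then
\[x=\frac{s+s^3+s^5}{1+s^6}=h(s),\qquad \frac{x^3}{(x+1)^2}=\frac{s^3}{(1+s)^2(1+s+s^2)^2}=h(s^3)=\sqrt w .\]
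When $f=f_S$, we have
\[x=\frac{t(t+1)^2}{(t^2+t+1)^2}+\frac{\sqrt t}{t+1}=h(w)+\sqrt w .\]
Comparing sizes, we get $\mathcal D(f_P)=\Oval_P$ and $\mathcal D(f_S)=\Oval_S$. By Theorem \ref{th:inherit}, both are hyperovals of $\Pi(\K_n^{td})$.

Both contain $(0,0)$. If one of them were a translation hyperoval, its affine part would be a subgroup, and by \eqref{eq:two} the map $h$ would be additive on $E$. However,
\[h(a)+h(b)+h(a+b)=\frac{ab(a+b)(a^2+ab+b^2+1)}{(a+1)^2(b+1)^2(a+b+1)^2}.\]
For a fixed nonzero $a\in E$ this vanishes for at most four $b\in E$, whereas $|E|\ge16$.

For the remaining claims, by Lemma \ref{lm:group} and \eqref{eq:same} we may work with the maps $\psi_{\sigma,c,u,v}$. Both hyperovals are fixed by all field automorphisms, so it is enough to consider $\sigma=1$. A map $\psi_{1,c,u,v}$ which takes one of them to $\Oval_P$ fixes $\{(0),(1)\}$, so it has $c\in\F_2$. It also has $u\in E$, and it replaces $(x,w)$ by
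\[(x+u,\ w+c(x^2+x)+v^2+v).\]

Suppose that it fixes $\Oval_P$. Then the rational function
\[h(x+u)^2+h(x)^2+c(x^2+x)+u^2+v^2+v\]
vanishes on $E$. Its degree is at most $10<|E|$, so it is identically zero. If $u\ne0$, it has a pole at $x=1$. Hence $u=0$, and then $c=0$ and $v\in\F_2$. So the stabiliser of $\Oval_P$ is generated by $\tau$ and the field automorphisms, and its order is $2n$.

Finally, suppose that $\psi_{1,c,u,v}$ maps $\Oval_S$ to $\Oval_P$. Write $w=r^2$ and $x=r+h(r)^2$. Then
\[\big(r^2+c(x^2+x)+v^2+v+(x+u)^2\big)+h(x+u)^2\]
vanishes for all $r\in E$. As a rational function of $r$, $x$ has a pole of order $4$ at $1$, a simple pole at $\infty$, and no other poles. So the first summand has degree at most $10$, and the second has degree $20$. At a solution of $x+u=1$ over the algebraic closure, only the second summand has a pole. The sum is therefore nonzero and has at most $30$ zeros. This is impossible for $n\ge7$, as then $|E|\ge64$.
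\end{proof}

Two ovals contained in $\Oval_P$ are equivalent only if the omitted points lie in the same orbit of the stabiliser of $\Oval_P$. Hence we obtain the following.

\begin{corollary}
The plane $\Pi(\K_n^{td})$ contains at least $(q+2)/(2n)$ inequivalent ovals.
\end{corollary}

We now ask how far invariance under $\tau$ forces a hyperoval of $\Pi(\K_n^{td})$ to be inherited. The following lemma will also be used in Section \ref{se:other}. We abbreviate $\Gamma\setminus\{l\}$ to $\Gamma\setminus l$.

\begin{lemma}\label{lm:slide}
Let $2\le r\le n$ and $\lambda\in\F_q^*$. Let $\mu$ be an $\F_q$-valued function on the $r$-subsets of $\Z_n$ such that
\begin{itemize}
\item $\mu(\Gamma)=0$ whenever $\Gamma$ contains two consecutive elements;
\item $\sum_{l\in\Delta}\lambda_l\,\mu(\Delta\setminus l)=0$ for every $(r+1)$-subset $\Delta$.
\end{itemize}
Then $\mu=0$.
\end{lemma}
\begin{proof}
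We use induction on the least $\delta\ge1$ for which $\Gamma$ contains two elements $a$ and $a+\delta$. The case $\delta=1$ is the first hypothesis. If $\delta>1$, put $\Delta=\Gamma\cup\{a+1\}$. For $l\ne a,a+1$, the set $\Delta\setminus l$ contains two consecutive elements, and $\mu(\Delta\setminus a)=0$ by induction. So the second hypothesis gives $\mu(\Gamma)=0$.
\end{proof}

\begin{theorem}\label{th:converse}
Let $\Oval$ be a hyperoval of $\Pi(\K_n^{td})$ fixed by $\tau$. Then $S(\Oval)$ is an affine hyperplane of $\F_q$. If $\Oval$ is also fixed by some $\varphi_{\sigma,c,u,v}$ with $\sigma$ of order $n$, then $\Oval$ is equivalent to a normal hyperoval, and so it is inherited from $\PG(2,q)$.
\end{theorem}
\begin{proof}
Let $H$ be the affine part of $\Oval$, let $S=S(\Oval)$, and let $J$ be a nonempty proper subset of $\Z_n$. By admissibility, $\sum_H(y+x\circ m)^J=0$ for all $m$. As $H$ is fixed by $\tau$, the term $\Tr(x^2m)$ can be omitted. Thus
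\[\sum_{(x,y)\in H}\ \prod_{i\in J}(y_i+\theta_i)=0,\qquad\text{where }\theta_i=x_im_i+\Tr(x)m_{i-1}.\]
The two points over $x$ together contribute $\sum_{j\in J}\prod_{i\in J\setminus j}\theta_i$, plus a function of $m$ of algebraic degree less than $|J|-1$. For $|I|=|J|-1$, the coefficient of $m^I$ therefore gives
\begin{equation}\label{eq:coefficient}
\sum_{(j,D)}\ \sum_{x\in S}\Tr(x)^{|D|}\,x^{J\setminus(D\cup\{j\})}=0 .
\end{equation}
Here $(j,D)$ runs over the pairs with $j\in J$ and $D\subseteq J\setminus j$ for which $I$ is the disjoint union of $J\setminus(D\cup\{j\})$ and $\{i-1:i\in D\}$. When $D\ne\emptyset$, the inner sum is a sum over $S':=S\setminus E$.

Suppose that the characteristic function of $S'$ has algebraic degree $r\ge3$. By Lemma \ref{lm:RM}, functions of algebraic degree less than $n-r$ have sum zero on $S'$, while $\mu(\Gamma):=\sum_{x\in S'}x^{\bar\Gamma}$ is nonzero for some $r$-subset $\Gamma$.

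Let $\Gamma$ be an $r$-subset containing $i-1$, $i$ and a third element $k$. Take $J=\bar\Gamma\cup\{i,k\}$ and $I=\bar\Gamma\cup\{i-1\}$ in \eqref{eq:coefficient}. Since $i-1\notin J$, every $D$ contains $i$. The terms with $|D|\ge2$ vanish by degree, and the only other pair is $(k,\{i\})$. Hence $\mu(\Gamma)=0$. Moreover, for $|\Delta|=r+1$, expanding $\sum_{x\in S'}(\Tr(x)+1)x^{\bar\Delta}=0$ gives $\sum_{l\in\Delta}\mu(\Delta\setminus l)=0$. By Lemma \ref{lm:slide}, $\mu=0$, a contradiction.

So the characteristic function of $S'$ has algebraic degree at most $2$. Applying this to the image of $\Oval$ under $(x,y)\mapsto(x+1,y)$, we get the same bound for $S\cap E$, and hence for $S$. Now take $I\subset J$ with $|I|=n-2$ and $|J|=n-1$. The terms of \eqref{eq:coefficient} with $D\ne\emptyset$ vanish by degree, so $\sum_{x\in S}x^I=0$. By Lemma \ref{lm:RM}, $S=\{x:\Tr(\lambda x)=\varepsilon\}$ for some $\lambda\ne0$ and $\varepsilon\in\F_2$.

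If $\varphi_{\sigma,c,u,v}$ fixes $\Oval$, then $\lambda^\sigma=\lambda$. When $\sigma$ has order $n$, this means that $\lambda=1$, and the translation $(x,y)\mapsto(x+\varepsilon,y)$ makes $\Oval$ normal.
\end{proof}

\section{Hyperovals in $\Pi(\K_n)$ and $\Pi(\K_n^t)$}\label{se:other}
In the other two planes, a normal hyperoval has to satisfy \eqref{eq:moments} in two different coordinate systems. We show that this forces its affine part to be an affine subspace.

\begin{lemma}\label{lm:rigid}
Let $S=\{x:\Tr(\lambda x)=\varepsilon\}$ be an affine hyperplane, let $g:S\to\F_q$, and let
\[H=\{(x,g(x)),\ (x,g(x)+1):x\in S\}.\]
Let $\kappa\in\F_q^*$ and $s\in\{1,-1\}$. If both $H$ and $H'=\{(x,y+\kappa x_s):(x,y)\in H\}$ satisfy \eqref{eq:moments}, then $H$ is an affine $\F_2$-subspace of $\F_q^2$.
\end{lemma}
\begin{proof}
Write $g_i=g^{2^i}$ and $g_{ij}=g_i+g_j$, and let $r$ be the largest algebraic degree of the functions $g_{ij}$ on $S$. If $r\le1$, then $H$ is an affine subspace, because it is given by $x\in S$ and $y^2+y=g_{01}(x)$. So suppose that $2\le r\le n-1$.

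Let $\langle f\rangle$ denote the sum of $f$ over $S$. By Lemma \ref{lm:RM}, $\langle fg_{ij}\rangle=0$ if $f$ has algebraic degree less than $n-1-r$, but the elements
\[M_{ij}(\Gamma):=\langle x^{\bar\Gamma}g_{ij}\rangle,\qquad|\Gamma|=r+1,\]
are not all zero. They satisfy $M_{ij}+M_{jk}=M_{ik}$. We obtain a contradiction by showing that they all vanish.

Let $i,j\in\Gamma$ be distinct, and take $A=\bar\Gamma$, $B=\{i,j\}$ in \eqref{eq:moments}. This is allowed since $|\Gamma|\ge3$. The two points over $x$ contribute $x^A(g_{ij}+1)$, and $\langle x^A\rangle=0$. Hence
\begin{equation}\label{eq:inside}
M_{ij}(\Gamma)=0\quad\text{for } i,j\in\Gamma .
\end{equation}
This settles the case $r=n-1$, so let $r\le n-2$.

Let $|\Delta|=r+2$. Expanding $\langle(\Tr(\lambda x)+\varepsilon)x^{\bar\Delta}g_{ij}\rangle=0$, we get
\begin{equation}\label{eq:relation}
\sum_{l\in\Delta}\lambda_lM_{ij}(\Delta\setminus l)=0\quad\text{for all }i,j\in\Z_n .
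\end{equation}
For distinct $i,j\in\Delta$, put
\[\mu(\Delta):=\lambda_iM_{ij}(\Delta\setminus i).\]
By \eqref{eq:inside} this does not depend on $j$. By \eqref{eq:inside} and \eqref{eq:relation} it is symmetric in $i$ and $j$, so it depends only on $\Delta$. For $k\in\Gamma$ we have $M_{ij}(\Gamma)=M_{ik}(\Gamma)+M_{jk}(\Gamma)$, and each summand is zero or a multiple of a value of $\mu$. It therefore suffices to check the two hypotheses of Lemma \ref{lm:slide} for $\mu$.

Let $|\Theta|=r+3$, and let $i,j,k\in\Theta$ be distinct. For $l\in\Theta\setminus\{i,j\}$ we have $M_{ij}(\Theta\setminus\{i,l\})=\mu(\Theta\setminus l)/\lambda_i$, while
\[M_{ij}(\Theta\setminus\{i,j\})=(M_{ik}+M_{jk})(\Theta\setminus\{i,j\})=\frac{\mu(\Theta\setminus j)}{\lambda_i}+\frac{\mu(\Theta\setminus i)}{\lambda_j}.\]
Substituting into \eqref{eq:relation} with $\Delta=\Theta\setminus i$ gives $\sum_{l\in\Theta}\lambda_l\mu(\Theta\setminus l)=0$, which is the second hypothesis.

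Now let $|\Delta|=r+2$, and let $i,j,k\in\Delta$ be distinct. As $|\Delta|\ge4$, we may take $A=\bar\Delta$ and $B=\{i,j,k\}$ in \eqref{eq:moments}. The two points of $H$ over $x$ contribute
\[x^A(g_ig_j+g_jg_k+g_ig_k+g_i+g_j+g_k+1).\]
For $H'$, each $g_l$ is replaced by $g_l+\kappa_lx_{l+s}$. We add the two equations. The terms not involving $g$ have algebraic degree at most $|A|+2\le n-2$, so their sum over $S$ is zero. What remains is
\begin{equation}\label{eq:difference}
\kappa_k\langle x^Ax_{k+s}g_{ij}\rangle+\kappa_i\langle x^Ax_{i+s}g_{jk}\rangle+\kappa_j\langle x^Ax_{j+s}g_{ik}\rangle=0 .
\end{equation}
The first term vanishes by degree if $k+s\in A$, and by \eqref{eq:inside} if $k+s\in\Delta\setminus\{i,j\}$. The other two terms behave in the same way.

Assume that $\Delta$ contains two consecutive elements $k$ and $i=k+s$. If $\Delta\ne\Z_n$, choose them with $k-s\notin\Delta$. Since $|\Delta|\ge4$ and $n\ge5$, there is in either case an element $j\in\Delta\setminus\{k-s,k,k+s,k+2s\}$. Then the last two terms of \eqref{eq:difference} vanish, and the first equals $\kappa_k\mu(\Delta)/\lambda_i$. So $\mu(\Delta)=0$, which is the first hypothesis.
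\end{proof}

\begin{theorem}\label{th:other}
A hyperoval $\Oval$ is a translation hyperoval in each of the following cases:
\begin{itemize}
\item[(a)] $\Oval$ lies in $\Pi(\K_n)$, and $\Tr(x)$ is constant on its affine points $(x,y)$;
\item[(b)] $\Oval$ lies in $\Pi(\K_n^t)$ and is fixed by $\tau$.
\end{itemize}
In particular, $\Pi(\K_n^{td})$ is the only one of the three Knuth planes which contains a normal hyperoval that is not a translation hyperoval.
\end{theorem}
\begin{proof}
Let $H$ be the affine part of $\Oval$.

(a) After a translation, $H\subseteq E\times\F_q$. Since $|H|\ge q$, there are exactly two points of $H$ over each $x\in E$. For $x\in E$ we have $x*m=xm+\Tr(m)x^2$. Applying Lemma \ref{lm:moments} first with the elements $m\in E$ and then with the elements $m\notin E$, we see that $H$ and $\{(x,y+x^2):(x,y)\in H\}$ both satisfy \eqref{eq:moments}.

Let $d(x)\ne0$ be the sum of the second coordinates of the two points over $x$. With $B=\{0\}$, \eqref{eq:moments} gives $\sum_{x\in E}d(x)x^A=0$ whenever $0\notin A$ and $|A|\le n-2$. On $E$ we have $x_0=\sum_{i\ne0}x_i$, so these monomials span all functions on $E$ of algebraic degree at most $n-2$. By Lemma \ref{lm:RM}, $d$ is constant. Dividing the second coordinate by $d$ preserves \eqref{eq:moments}, and then Lemma \ref{lm:rigid} applies with $s=1$ and $\kappa=1/d$. Hence $H$ is an affine subspace of size $q$.

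(b) Here $x\diamond m=xm+\Tr(m)\sqrt x+\Tr(m^2x)$. As $H$ is fixed by $\tau$, the map $(x,y)\mapsto y+xm+\Tr(m)\sqrt x$ is admissible on $H$ for every $m$. By Lemma \ref{lm:moments}, $H$ and $\{(x,y+\sqrt x):(x,y)\in H\}$ both satisfy \eqref{eq:moments}. By Lemma \ref{lm:hyperplane}, $S(\Oval)$ is an affine hyperplane. Now Lemma \ref{lm:rigid} applies with $s=-1$ and $\kappa=1$.

The last statement follows from (a), (b) and Theorem \ref{th:families}.
\end{proof}

\begin{remark}
These results do not classify all hyperovals of the Knuth planes. We do not know whether the hypothesis on $\sigma$ in Theorem \ref{th:converse} can be dropped. Also, the inherited hyperovals do not contain $(\infty)$, so they do not give o-polynomials for semifields in the sense of \cite{CMP}. It remains open whether infinitely many proper semifield planes have a non-translation hyperoval through that point.
\end{remark}

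\end{document}
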